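\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conj}{Conjecture A}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mv}{\mathbf{v}}
\newcommand{\mn}{\mathbf{n}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Isobars and the rigidity of steady Euler flows]{Isobars and the rigidity of steady Euler flows in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhan proved that a bounded steady Euler flow in a punctured disk, tangent to the boundary and free of interior stagnation points, is circular if its vorticity is integrable. We give a short proof which uses no semilinear equation, no symmetrization and no moving planes. The isoperimetric inequality, applied to the sublevel sets of the pressure, bounds the kinetic energy from below, and the virial identity shows that the bound is attained. The hypothesis on the vorticity is not needed, so a conjecture of Hamel and Nadirashvili holds as originally stated. The same argument covers annuli, and flows with constant speed on the boundary.
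\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Steady Euler equations, Rigidity, Circular flows, Pressure, Isoperimetric inequality.}

\section{Introduction and Main results}

The velocity $\mv=(v_1,v_2)$ and the pressure $P$ of a steady ideal fluid in a planar region obey the Euler equations
\begin{equation}\label{euler}
\mv\cdot\nabla\mv=-\nabla P,\qquad \nabla\cdot\mv=0 .
\end{equation}
All solutions below are classical. A \emph{stagnation point} is a zero of $\mv$, and $\mn$ denotes the outward unit normal. The flow is \emph{circular} about a point $c$ if $\mv(x)\cdot(x-c)\equiv0$. Unless another center is named, $c$ is the origin.

\subsection{Flows in disks and annuli}
Hamel and Nadirashvili showed that flows which stay away from stagnation often have the symmetry of their domain. They treated strips, half-planes and the plane in \cite{HN3,HN1}, and annular domains in \cite{HN}. Their result for punctured disks requires the puncture to be at the center. For an arbitrary puncture they made the following conjecture.

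\begin{conj}[\cite{HN}, Conjecture 1.12]
Let $D$ be an open disk centered at the origin and let $z\in D$. If $\mv\in C^2(\overline D\setminus\{z\})$ is bounded, solves \eqref{euler} in $D\setminus\{z\}$, is tangent to $\partial D$ and has no zero in $\overline D\setminus\{z\}$, then $z=0$ and $\mv$ is circular.
\end{conj}

The main theorem of Wang and Zhan \cite[Theorem 1.1]{WZ} gives this conclusion when the vorticity $\omega=\partial_1v_2-\partial_2v_1$ belongs to $L^1(D)$, and it allows stagnation points on $\partial D$. They ask whether the integrability of $\omega$ can be dropped. Our aim is to give an elementary proof of their theorem. The proof also answers this question.

\begin{theorem}\label{th1}
Let $D$ be an open disk centered at the origin and let $z\in D$. Suppose that $\mv\in C^2(\overline D\setminus\{z\})$ is bounded, solves \eqref{euler} in $D\setminus\{z\}$, and satisfies
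\[
\mv\cdot\mn=0\ \text{ on }\partial D,\qquad |\mv|>0\ \text{ in }D\setminus\{z\}.
\]
Then $z=0$ and $\mv$ is circular.
\end{theorem}

\begin{example}
The flow $\mv=\big(2+\sin(1/|x|)\big)(-x_2,x_1)/|x|$ satisfies these hypotheses. Its vorticity is not integrable, and its pressure tends to $-\infty$ at the origin.
\end{example}

An example in \cite{WZ} shows that the theorem fails for unbounded $\mv$. Our method also recovers the second main result of \cite{WZ}, which had been obtained in \cite{HN} under a restriction on the boundary stagnation points.

\begin{theorem}[\cite{WZ}]\label{th2}
Let $D=\{a<|x|<b\}$ with $0<a<b<\infty$. If $\mv\in C^2(\overline D)$ solves \eqref{euler}, is tangent to $\partial D$ and has no zero in $D$, then $\mv$ is circular.
\end{theorem}

\subsection{Flows with constant speed on the boundary}
When the boundary speed is constant, the symmetry of the domain becomes part of the conclusion. The next result is due to \cite{HN} for positive boundary speeds and to \cite{WZ} in general. It includes the no-slip condition.

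\begin{theorem}[\cite{HN,WZ}]\label{th3}
Let $D$ be a bounded $C^2$ domain, and let $\mv\in C^2(\overline D)$ solve \eqref{euler}. Suppose that $\mv\cdot\mn=0$ on $\partial D$ and that $|\mv|$ is constant on each component of $\partial D$.
\begin{itemize}
\item[(i)] If $D$ is simply connected and contains exactly one stagnation point $z$, then $D$ is a disk centered at $z$ and $\mv$ is circular about $z$.
\item[(ii)] If $D$ is doubly connected and contains no stagnation point, then $D$ is bounded by two concentric circles and $\mv$ is circular about their center.
\end{itemize}
\end{theorem}

\subsection{Sketch of the proof}
In \cite{WZ}, following \cite{HN}, the stream function is shown to solve an equation $\Delta u+f(u)=0$. Since $f$ need not be Lipschitz, the symmetry of $u$ is then drawn from Brock's theory of continuous Steiner symmetrization \cite{Bro}, which carries most of the difficulty. We know of no other proof of their main theorem.

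We work with the level curves of the pressure, the \emph{isobars}. To see the mechanism, suppose that the flow is smooth, and that $P=0$ on $\partial D$ and $P<0$ in $D$. Along an isobar the direction of $\mv$ turns at the rate $|\nabla P|/|\mv|^2$, and altogether it makes one full turn. The Cauchy--Schwarz and isoperimetric inequalities therefore give
\[
\int_{\{P=p\}}\frac{|\mv|^2}{|\nabla P|}\dd s\ \ge\ \frac{\operatorname{length}(\{P=p\})^2}{2\pi}\ \ge\ 2\,|\{P<p\}| .
\]
Integration in $p$ yields $\int_D|\mv|^2\ge-2\int_DP$. But multiplying \eqref{euler} by $x$ and integrating shows that these two quantities are equal. Hence the isobars are circles. In general, $P$ varies on $\partial D$, but the resulting boundary terms in the two computations coincide. The singular point is handled by one explicit test field and one cutoff.

The combination of the isoperimetric inequality with a virial (Pohozaev) identity is due to Lions \cite{Lio}. See also \cite{KP,Ser}, and \cite{GPSY,FWXZ} for related arguments on Euler flows. Lions' scheme works with the level sets of $u$ and needs $\Delta u$ to have one sign. The angle of the velocity was used in \cite{HN1,GXX}. The equation $\nabla\cdot(\nabla P/|\mv|^2)=0$, its use with truncations of $P$, and the turning of $\mv$ along isobars appear in the work of Gui, Li, Xie and Xu \cite{GLXX} on shear flows and total curvature. What we add is the application of Lions' scheme to the pressure, where no sign condition arises, together with the treatment of the boundary and of the puncture.

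Beyond calculus, we use only Sard's theorem, the coarea formula, the planar isoperimetric inequality, and the fact that the tangent of a smooth Jordan curve turns by $2\pi$. Section~\ref{s2} contains three short lemmas. Theorem~\ref{th1} is proved in Section~\ref{s3}, and Theorems~\ref{th2} and~\ref{th3} in Section~\ref{s4}.

\section{Preliminary results}\label{s2}

The three theorems share the following setting. We have $U=\Omega\setminus K$, where $\Omega$ is a bounded simply connected $C^2$ domain, and $K\subset\Omega$ is either a point $\{z\}$ or the closure of a simply connected $C^2$ domain. The flow $\mv$ is bounded, has no zero in $U$, is $C^2$ up to the boundary curves of $U$, and is tangent to them. By \eqref{euler}, $P$ is also $C^2$ up to these curves. For Theorem~\ref{th1}, take $\Omega=D$ and $K=\{z\}$.

Write $(a_1,a_2)^\perp=(-a_2,a_1)$. On a curve with unit normal $\mn$, let $\partial_s$ be the derivative in the direction $\mn^\perp$. A bounded open set is \emph{admissible} if its boundary is Lipschitz and piecewise $C^1$. Where $\mv\ne0$ we write locally $\mv=|\mv|(\cos\alpha,\sin\alpha)$. We set
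\[
H=P+\tfrac12|\mv|^2,\qquad \W=\frac{\nabla P}{|\mv|^2}.
\]
Since $\nabla\cdot\mv=0$, we have
\[
-\nabla P=\mv\cdot\nabla\mv-(\nabla\cdot\mv)\mv=(v_1\nabla v_2-v_2\nabla v_1)^\perp=|\mv|^2\nabla^\perp\alpha .
\]
Thus, wherever $\mv\neq0$,
\begin{equation}\label{angle}
\W=-\nabla^\perp\alpha,\qquad \nabla\cdot\W=0,\qquad \W\cdot\mn=\partial_s\alpha\ \text{ along any curve}.
\end{equation}
In particular, if $\mv$ is tangent to a circle of radius $r$ and $\mn$ points away from its center, then $\W\cdot\mn=1/r$ at each point of the circle where $\mv\ne0$.

\begin{lemma}\label{le1}
\begin{itemize}
\item[(i)] Every closed streamline in $U$ encloses $K$, and the union of the closed streamlines is dense in $U$.
\item[(ii)] $H$ is constant on each streamline and on each boundary curve.
\item[(iii)] If $E$ is admissible, $K\subset E\subset\Omega$ and $\mv\ne0$ on $\partial E$, then $\int_{\partial E}\W\cdot\mn\dd s=2\pi$.
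\end{itemize}
\end{lemma}

\begin{proof}
As $\mv$ is divergence-free and has no flux through $\partial\Omega$, we can write $\mv=\nabla^\perp u$ in $U$. Since $\mv$ is bounded and tangent to the boundary curves, $u$ extends to a continuous function on $\overline\Omega$ which is constant on $\partial\Omega$ and constant on $K$.

(i) A closed streamline not enclosing $K$ would enclose an extremum of $u$ in $U$, which is impossible because $\nabla u\ne0$. If $u(x)$ differs from the two constants above, then the level set through $x$ is a compact one-dimensional submanifold of $U$, so $x$ lies on a closed streamline. Such points are dense, again because $\nabla u\neq0$.

(ii) By \eqref{euler}, $\nabla H=\omega\nabla u$.

(iii) If $E$ is the interior of a closed streamline, this follows from \eqref{angle} and the theorem of turning tangents. The flux is the same for every $E$, by the divergence theorem applied to $E$ minus a thin neighborhood of $K$.
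\end{proof}

\begin{lemma}\label{le2}
Let $E$ be admissible, and let $k$ be a positive function on $\partial E$ with $\int_{\partial E}k\dd s=2\pi$. Then
\[
\int_{\partial E}\frac{\mathrm{d} s}{k}\ge2|E| .
\]
If equality holds, then $E$ is a disk of some radius $r$ and $k=1/r$ almost everywhere.
\end{lemma}

\begin{proof}
Let $L$ be the length of $\partial E$. The Cauchy--Schwarz inequality gives $2\pi\int_{\partial E}k^{-1}\dd s\ge L^2$, with equality only for constant $k$. The isoperimetric inequality gives $L^2\ge4\pi|E|$, with equality only for a disk.
\end{proof}

\begin{definition}
A \emph{round isobar} is a circle in $U$, of some radius $r$, on which $P$ is constant and $\W\cdot\mn=1/r$.
\end{definition}

\begin{lemma}\label{le3}
If the union of the round isobars is dense in $U$, then there is a point $c$ such that $\mv$ is circular about $c$, $\Omega$ is a disk centered at $c$, and $K$ is either $\{c\}$ or a closed disk centered at $c$.
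\end{lemma}

\begin{proof}
On a round isobar $\partial_s\alpha=1/r$, so the angle between $\mv$ and $\mn$ is constant. Since $\mv=\nabla^\perp u$ has zero flux through the circle, this is a right angle. Every round isobar is therefore a streamline, and $\mv\cdot\nabla P=0$ on it. By density, $\mv\cdot\nabla P=0$ in $U$. By \eqref{angle} this means $\mv^\perp\cdot\nabla\alpha=0$, so the integral curves of $\mv^\perp$ are straight.

Two distinct round isobars are disjoint and enclose $K$, so they bound a ring contained in $U$. Each outward normal ray of the inner circle follows an integral curve of $\mv^\perp$ across this ring, and so meets the outer circle orthogonally. Hence all round isobars have the same center $c$. By density, $\mv$ is circular about $c$ and $\overline U$ is invariant under rotations about $c$. Finally, if $K=\{z\}$, then there are arbitrarily small round isobars. All of them enclose $z$, so $z=c$.
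\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

After scaling, $D$ is the unit disk. Let $U=D\setminus\{z\}$ and $P_-=\max\{-P,0\}$. By Lemma~\ref{le1}(ii) we may normalize $P$ so that $H=0$ on $\partial D$. Then
\begin{equation}\label{bdry}
P=-\tfrac12|\mv|^2\le 0\ \text{ on }\partial D,\qquad \W\cdot\mn=1\ \text{ on }\partial D\cap\{P<0\}.
\end{equation}
Put $m=\inf_UH\in[-\infty,0]$.

\subsection*{Step 1. The virial inequality}
We claim that
\begin{equation}\label{virial}
\int_U|\mv|^2\dd x+\int_{\partial D}P_-\dd s\le2\int_UP_-\dd x,
\end{equation}
where for now the right side may be infinite. For any $C^1$ vector field $\X$, \eqref{euler} gives
\begin{equation}\label{div}
\nabla\cdot\big((\mv\cdot\X)\mv+P\X\big)=\mv\cdot(\mv\cdot\nabla\X)+P\,\nabla\cdot\X .
\end{equation}
We modify the field $\X=x$ so that it becomes tangent to a small circle around $z$. With $y=x-z$, let
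\[
\X=x+\varepsilon^2\,\nabla\Big(\frac{z\cdot y}{|y|^2}-\log|y|\Big)\qquad\text{on }\ U_\varepsilon=\{x\in D:|y|>\varepsilon\}.
\]
The function in parentheses is harmonic, so $\nabla\cdot\X=2$. Moreover $\nabla\X=I+O(\varepsilon^2|y|^{-3})$, and the integral of this error over $U_\varepsilon$ is $O(\varepsilon)$. On $\partial D$ we have $\X\cdot\mn=1+O(\varepsilon^2)$. On the circle $|y|=\varepsilon$ we have $\X=O(1)$ and
\[
\X\cdot y=(z\cdot y+\varepsilon^2)-z\cdot y-\varepsilon^2=0,
\]
so the pressure contributes no boundary term there. Since $\mv$ is bounded, integrating \eqref{div} over $U_\varepsilon$ gives
\[
\int_{U_\varepsilon}|\mv|^2\dd x-\int_{\partial D}P\dd s=-2\int_{U_\varepsilon}P\dd x+O(\varepsilon)\le2\int_UP_-\dd x+O(\varepsilon).
\]
Letting $\varepsilon\to0$ and using \eqref{bdry}, we obtain \eqref{virial}.

\subsection*{Step 2. The bound $P\ge m$}
We may assume that $m$ is finite. Let $p<m$ and $w=\max\{p-P,0\}$. On the support of $w$ we have $|\mv|^2=2(H-P)\ge2(m-p)>0$, and everywhere
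\[
w\le H-P=\tfrac12|\mv|^2 .
\]
Let $\chi$ equal $0$ for $|x-z|\le\varepsilon^2$, equal $1$ for $|x-z|\ge\varepsilon$, and be affine in $\log|x-z|$ in between. Then $\int|\nabla\chi|^2\dd x=2\pi/|\log\varepsilon|$. Apply the divergence theorem to the Lipschitz field $\chi^2w\W$. By \eqref{angle}, \eqref{bdry} and the relation $\W=-\nabla w/|\mv|^2$ on $\{w>0\}$,
\begin{align*}
\int_{\partial D}w\dd s+\int_U\chi^2\frac{|\nabla w|^2}{|\mv|^2}\dd x
&=-\int_U\frac{2w}{|\mv|^2}\,\chi\nabla\chi\cdot\nabla w\dd x\\
&\le\frac12\int_U\chi^2\frac{|\nabla w|^2}{|\mv|^2}\dd x+\frac12\int_U|\mv|^2|\nabla\chi|^2\dd x .
\end{align*}
The last integral tends to $0$ with $\varepsilon$. Hence $w=0$ on $\partial D$ and $\nabla w=0$ almost everywhere, so $w\equiv0$. As $p<m$ was arbitrary, $P\ge m$.

\subsection*{Step 3. The inequality at one pressure level}
For $p<0$ let $\Sigma_p=\{x\in U:P(x)=p\}$ and
\[
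g(p)=\int_{\Sigma_p}\frac{|\mv|^2}{|\nabla P|}\dd s,\qquad
\ell(p)=\operatorname{length}\big(\partial D\cap\{P<p\}\big),\qquad
A(p)=\big|U\cap\{P<p\}\big| .
\]
Since $P$ is $C^2$, Sard's theorem shows that almost every $p<0$ differs from $m$ and is a regular value of both $P|_U$ and $P|_{\partial D}$. We claim that for every such $p$
\begin{equation}\label{level}
g(p)+\ell(p)\ge2A(p),
\end{equation}
and that \emph{in the case of equality, $\Sigma_p$ is either empty or a round isobar}.

If $p<m$, then by Step 2 the set $\Sigma_p$ is empty and all three terms vanish. Let $p>m$. By Lemma~\ref{le1}(i) and (ii), there is a closed streamline $\Gamma$ around $z$ on which $H<p$. Since $P\le H$, we also have $P<p$ on $\Gamma$. Let $G$ be the interior of $\Gamma$, and set
\[
E=G\cup\{x\in U:P(x)<p\}.
\]
This open set contains $\overline G$, so its boundary stays away from $z$. More precisely,
\[
\partial E=(\Sigma_p\setminus G)\cup S,\qquad S=\partial D\cap\{P\le p\}.
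\]
By the choice of $p$, the isobar meets $\partial D$ transversally, if at all. Hence $E$ is admissible, and $S$ is empty, or all of $\partial D$, or a finite union of nondegenerate arcs.

By \eqref{bdry}, $\mv\ne0$ on $S$. The function $k=\W\cdot\mn$ equals $|\nabla P|/|\mv|^2$ on $\Sigma_p\setminus G$ and equals $1$ on $S$. It is thus positive, and its integral over $\partial E$ is $2\pi$ by Lemma~\ref{le1}(iii). Lemma~\ref{le2} now gives
\[
g(p)+\ell(p)\ge\int_{\partial E}\frac{\mathrm{d} s}{k}\ge2|E|\ge2A(p),
\]
which is \eqref{level}.

Suppose that equality holds. Then $\Sigma_p\cap G=\emptyset$, and $E$ is a disk of some radius $r$ with $k=1/r$. If $S\neq\emptyset$, the circle $\partial E$ contains an arc of $\partial D$, so $E=D$ and $\Sigma_p$ is empty. If $S=\emptyset$, then $\Sigma_p=\partial E$ is a round isobar.

\subsection*{Step 4. Conclusion}
Let $N=\{x\in U:P(x)<0,\ \nabla P(x)\ne0\}$. By the coarea formula, $\int_{-\infty}^0g(p)\dd p=\int_N|\mv|^2\dd x$. Integrating \eqref{level} over $p<0$ and then using \eqref{virial}, we find
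\[
2\int_UP_-\dd x\le\int_N|\mv|^2\dd x+\int_{\partial D}P_-\dd s
\le\int_U|\mv|^2\dd x+\int_{\partial D}P_-\dd s\le2\int_UP_-\dd x .
\]
The middle terms are finite, so all four are finite and equal. Thus \eqref{level} is an equality for almost every $p<0$. Also, since $|\mv|>0$, the set $N$ has full measure in $U$.

Any nonempty open set $V\subset U$ therefore meets $N$, so $P(V)$ contains an interval of negative numbers. By Step 3, $V$ meets a round isobar. Lemma~\ref{le3} shows that $z$ is the center of $D$ and that $\mv$ is circular. \qed

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{s4}

These flows have no singularity. We can therefore take $\X=x$ in \eqref{div}, and Step 2 is not needed.

\subsection{Proof of Theorem \ref{th2}}
Scale so that $b=1$, and write $U=D$ and $C_r=\{|x|=r\}$. Normalize $H=0$ on $C_1$. Define $m,\Sigma_p,g,A$ as in Section~\ref{s3}, and let $\ell_r(p)$ be the length of $C_r\cap\{P<p\}$. Integrating \eqref{div} gives
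\[
\int_U(|\mv|^2+2P)\dd x=\int_{C_1}P\dd s-a\int_{C_a}P\dd s .
\]
Since $P\le0$ on $C_1$, it follows that
\begin{equation}\label{virial2}
\int_U|\mv|^2\dd x+\int_{C_1}P_-\dd s-a\int_{C_a}P_-\dd s\le2\int_UP_-\dd x .
\end{equation}
Let $p<0$, $p\ne m$, be a regular value of $P|_U$, $P|_{C_1}$ and $P|_{C_a}$. We claim that
\begin{equation}\label{level2}
g(p)+\ell_1(p)-a\,\ell_a(p)\ge2A(p).
\end{equation}

If $p>m$, the set $E$ of Step 3 contains $\{|x|\le a\}$, and we get
\[
g+\ell_1\ge2|E|\ge2A+2\pi a^2\ge2A+a\ell_a .
\]

If $p<m$, then $\mv\ne0$ on $\{P\le p\}$. The divergence theorem for $\W$ on $\{P<p\}$ gives
\[
\int_{\Sigma_p}\frac{|\nabla P|}{|\mv|^2}\dd s+\ell_1=\frac{\ell_a}{a}.
\]
Take $E=\{|x|<a\}\cup\{a\le|x|<1:P<p\}$. This set is admissible, and its boundary consists of $\Sigma_p$, $C_1\cap\{P\le p\}$ and $C_a\cap\{P\ge p\}$. Let $k$ equal $|\nabla P|/|\mv|^2$, $1$ and $1/a$ on these three parts, respectively. Then $\int_{\partial E}k\dd s=2\pi$, and Lemma~\ref{le2} gives
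\[
g+\ell_1+a(2\pi a-\ell_a)\ge2(A+\pi a^2),
\]
which is \eqref{level2}.

In both cases, equality in \eqref{level2} forces $\partial E$ to be a circle containing $\Sigma_p$, with $k$ constant. If this circle is $C_a$ or $C_1$, then $\Sigma_p$ is empty. Otherwise it contains no arc of $C_a$ or $C_1$, and $\Sigma_p$ is a round isobar. Step 4 now applies, with \eqref{virial2} and \eqref{level2} in place of \eqref{virial} and \eqref{level}. \qed

\subsection{Proof of Theorem \ref{th3}}
In case (i), let $\Omega=D$ and $K=\{z\}$. In case (ii), let $K$ be the bounded component of $\R^2\setminus D$, and let $\Omega=D\cup K$. By Lemma~\ref{le1}(ii), $P$ is constant on each boundary curve. Normalize $P=0$ on $\partial\Omega$, and extend $P$ continuously to $K$ by a constant $p_1$. Integrating \eqref{div} over $D$ gives
\begin{equation}\label{virial3}
\int_U|\mv|^2\dd x=-2\int_\Omega P\dd x\le2\int_\Omega P_-\dd x .
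\end{equation}

Let $p<0$, $p\ne p_1$, be a regular value of $P|_U$, and let $E=\{x\in\Omega:P(x)<p\}$. Then $\partial E=\Sigma_p$ is a compact subset of $U$, on which $\W\cdot\mn=|\nabla P|/|\mv|^2>0$. If $p<p_1$, then $\overline E\subset U$, and the divergence theorem forces $E$ and $\Sigma_p$ to be empty. If $p>p_1$, then $K\subset E$, and Lemmas~\ref{le1}(iii) and~\ref{le2} apply. In both cases
\[
g(p)\ge2\,|\{x\in\Omega:P(x)<p\}|,
\]
with equality only if $\Sigma_p$ is empty or a round isobar. We integrate over $p<0$, compare with \eqref{virial3}, and conclude by Lemma~\ref{le3} as in Step 4. \qed

\end{document}
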